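\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Integrality, covers by subspaces, and the finiteness problem for rational matrix monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the monoid generated by finitely many rational $n\times n$-matrices of total bit size $\ell$. Deciding whether $S$ is finite is known to be in PSPACE, and it is open whether polynomial time suffices. Our main result (Theorem~\ref{thm.main}) is an algorithm with running time $2^{O(b^2)}\ell^{O(1)}$. Here $b$ is the \emph{second} largest dimension among the composition factors on which some generator is neither zero nor invertible. Thus one composition factor may be arbitrary, and the others may be large groups, without leaving polynomial time. We also give an algorithm with running time $2^{O(n)}\ell^{O(1)}$ for all inputs (Theorem~\ref{thm.exp}).

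These results fall short of settling the general question: inputs with two large factors of the above kind are not shown to be tractable.

As an application, we decide in polynomial time whether an affine integer counter system with a finite matrix monoid has finitely many reachable configurations.
\end{abstract}

\tableofcontents

\section{On rational matrices that generate finite monoids}

\subsection{The main theorem}

Throughout this section, $S$ is the monoid generated by $A_1,\ldots,A_m\in\Q^{n\times n}$, and $\ell$ is the total bit size of these matrices. Vectors are rows, so $V=\Q^n$ is a right $S$-module. If $E$ is an $S$-module, then $E(s)$ denotes the linear map by which $s\in S$ acts on it. Composition factors are taken over $\Q$ and are counted with multiplicity.

\begin{definition}
A composition factor $E$ of $V$ is \emph{plain} if each $E(A_i)$ is zero or invertible. List the dimensions of the composition factors that are not plain in decreasing order. We let $b$ be the second entry of this list, or $0$ if there is no second entry.
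\end{definition}

We shall prove the following two theorems.

\begin{theorem}\label{thm.main}
There is a deterministic algorithm that, given $A_1,\ldots,A_m$, decides whether $S$ is finite in time $2^{O(b^2)}\ell^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm.exp}
There is a deterministic algorithm that, given $A_1,\ldots,A_m$, decides whether $S$ is finite in time $2^{O(n)}\ell^{O(1)}$.
\end{theorem}

\begin{example}\label{exa.1}
\textbf{(a)} If all $A_i$ are invertible, then $b=0$. If the $A_i$ are simultaneously triangularizable over $\mathbb{C}$, then $S$ spans a field on each composition factor, so again $b=0$.

\textbf{(b)} The affine maps $x\mapsto xM_i+a_i$ correspond to the matrices $A_i=\left(\begin{smallmatrix}1&a_i\\0&M_i\end{smallmatrix}\right)$. If the $M_i$ act irreducibly, then $b=0$, whatever their size and their ranks.

\textbf{(c)} The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ have the same composition factors, but only the second generates a finite monoid. So even for $b=0$ it is not enough to examine the factors one at a time.
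\end{example}

Finiteness of $S$ was shown to be decidable by Mandel and Simon \cite{MS} and by Jacob \cite{Jac}. Bumpus et al.\ \cite{BHKST} obtained the bound $\mathrm{coNEXP}^{\mathrm{NP}}$. The best general bound is PSPACE, due to Ait El Manssour et al.\ \cite{AGLSW}; as a time bound it gives $2^{\ell^{O(1)}}$. Polynomial-time algorithms are known for groups \cite{BBR} and for nonnegative integer matrices \cite{WS,JPB}.

A related result is a theorem of Dennunzio, Formenti, Grinberg and Margara \cite{DFGM}. Over a commutative algebra over a finite ring, they show that the characteristic polynomial of a matrix determines whether it has finitely many powers. Their proof goes through integrality and exterior powers. They also point out that the statement fails over $\Q$, by Example~\ref{exa.1}~\textbf{(c)}. In our setting, conjugacy to integer matrices reduces the finiteness of the composition factors to boundedness. Once these factors are finite, all characteristic polynomials look like those of a finite monoid, and only a Jordan block can make $S$ infinite. Our main task is to find such a block without enumerating $S$.

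\subsection{Ingredient 1: Known results}

\begin{theorem}\label{thm.known}
\textbf{(a)} (McNaughton and Zalcstein \cite{MZ}.) If every element of $S$ has finitely many distinct powers, then $S$ is finite.

\textbf{(b)} (Babai, Beals and Rockmore \cite{BBR}.) It is decidable in deterministic polynomial time whether given invertible rational matrices generate a finite group.

\textbf{(c)} (\cite{AGLSW}.) There is a fixed polynomial $p$ such that, if $S$ is finite, then every element of $S$ has bit size at most $p(\ell)$.

\textbf{(d)} (\cite{AGLSW}.) It is decidable in polynomial time whether $S$ is conjugate to a monoid of integer matrices.

\textbf{(e)} (Friedl and R\'onyai \cite{FR}.) The radical of a finite-dimensional $\Q$-algebra, and the simple components of the quotient by the radical, can be computed in deterministic polynomial time.

\textbf{(f)} (Kiefer and Ryzhikov \cite{KR}.) A finite irreducible semigroup of rational $d\times d$-matrices has at most $3^{d^2}$ elements.
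\end{theorem}

We call $S$ \emph{integral} if it is conjugate to a monoid of integer matrices. A finite $S$ is integral, since it preserves the lattice generated by $\Z^nS$.

We also need the spanning procedure familiar from the minimization of weighted automata \cite{Sch}. Let $\psi$ be a monoid morphism from $S$ to a $\Q$-algebra of dimension $D$. Start with $Z=\{I_n\}$. As long as some product $zA_i$ with $z\in Z$ has $\psi(zA_i)$ outside the span of $\psi(Z)$, add this product to $Z$. At the end, $\psi(Z)$ and $\psi(S)$ have the same span. The set $Z$ has at most $D$ elements, and each is a product of at most $D$ generators.

\subsection{Ingredient 2: Anchors}

\begin{definition}
Let $E$ be a simple $S$-module. An \emph{anchor} for $E$ is an idempotent $e\in S$ with $E(e)\neq0$ such that the set
\[
\{\,ese \mid s\in S,\ E(ese)\neq0\,\}
\]
is bounded and consists of matrices of the same rank as $e$.
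\end{definition}

In a finite monoid, anchors are the idempotents in the apex of $E$, in the sense of Clifford--Munn--Ponizovski\u{\i} theory \cite{Ste}. Idempotents of least nonzero rank play a similar role in \cite{KR}, and invariant quadratic forms are used in \cite{BBR} and \cite{PV}. The next proposition combines these two devices.

\begin{proposition}\label{prop.test}
Let $W$ be an $S$-module of dimension at most $D$. Assume that $W(s)$ can be computed from the matrix $s\in S$ in time polynomial in $D$ and in the bit size of $s$. Then there is an algorithm, with running time polynomial in $\ell$ and $D$, that outputs one of the following statements, and whose output is true:
\begin{itemize}
\item $S$ is infinite;
\item every composition factor of $W$ has an anchor.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.test}]
Compute the algebra spanned by $W(S)$, and the simple components of its quotient by its radical (Theorem~\ref{thm.known}~\textbf{(e)}). We treat each component $\mathcal{E}$ in turn. Let $\varepsilon:S\to\mathcal{E}$ be the induced morphism. Each composition factor $E$ of $W$ is a faithful module over exactly one component, and for this component we have $E(s)=0$ if and only if $\varepsilon(s)=0$.

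Apply the spanning procedure to the morphism
\[
\psi(s)=\varepsilon(s)\otimes\bigl(1\oplus(s\otimes s)\bigr),
\]
and let $Z\subseteq S$ be the result. In particular, $\varepsilon(Z)$ spans $\mathcal{E}$.

We maintain an idempotent $e\in S$ with $\varepsilon(e)\ne0$, beginning with $e=I_n$. Put
\[
Z_e=\{\,eze\mid z\in Z,\ \varepsilon(eze)\neq0\,\}.
\]

\textit{Case 1: Some $g\in Z_e$ has smaller rank than $e$.}
The trace form of $\mathcal{E}$ is nondegenerate, so we can find $z\in Z$ for which $h=gz$ satisfies $\operatorname{Tr}\varepsilon(h)\neq0$. Hence $\varepsilon(h)$ is not nilpotent.

We have $V=Vh^n\oplus\ker h^n$, and $h$ is invertible on the first summand. Test whether it has finite order there (Theorem~\ref{thm.known}~\textbf{(b)}). If not, output that $S$ is infinite. Otherwise, the projection $e'$ onto $Vh^n$ along $\ker h^n$ is a positive power of $h$. So $e'\in S$, $\varepsilon(e')\neq0$ and $\rk e'<\rk e$.

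If the bit size of $e'$ exceeds $p(\ell)$, output that $S$ is infinite (Theorem~\ref{thm.known}~\textbf{(c)}). Otherwise, replace $e$ by $e'$ and repeat.

\textit{Case 2: All $g\in Z_e$ have the same rank as $e$.}
Then they restrict to automorphisms of $Ve$. Test whether these generate a finite group. If not, they generate an infinite monoid, and we output that $S$ is infinite. If so, we claim that $e$ is an anchor for the composition factors belonging to $\mathcal{E}$.

By averaging over the group, there is a symmetric matrix $Q$ whose quadratic form is positive definite on $Ve$ and is invariant there under $Z_e$. (The algorithm does not need to compute $Q$.) Thus $gQg^T=eQe^T$ for all $g\in Z_e$. Consider
\[
\Theta(s)=\varepsilon(ese)\otimes\bigl((ese)\,Q\,(ese)^T-eQe^T\bigr).
\]
This is a linear function of $\psi(s)$. It vanishes for $s\in Z$, since one of its two tensor factors does. Hence it vanishes for all $s\in S$. So every $ese$ with $\varepsilon(ese)\neq0$ acts on $Ve$ as an isometry. Since these matrices also vanish on $\ker e$, they form a bounded set and have the same rank as $e$. This establishes the claim.

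Case 1 occurs at most $n$ times for each component, and the bit size of $e$ never exceeds $p(\ell)$. So the running time is polynomial. If all components end in Case 2 with a finite group, we output the second statement.
\end{proof}

\subsection{Characterizing finite composition factors}

\begin{lemma}\label{lem.simple}
Let $E$ be a simple $S$-module, and let $e\in S$ be an idempotent with $E(e)\neq0$. Let $X$ be a nonzero element of the span of $E(S)$. Then there exist $u,v\in S$ with $E(eu)\,X\,E(ve)\neq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.simple}]
The span of $E(S)$ has a faithful simple module, so it is a simple algebra. The elements $X$ with $E(eu)XE(ve)=0$ for all $u,v$ form a two-sided ideal. This ideal does not contain the identity, because $E(e)^2\neq0$. Hence it is zero.
\end{proof}

The following argument, which bounds a matrix through finitely many of its coefficients, goes back to Burnside. It is where integrality enters.

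\begin{proposition}\label{prop.factors}
Assume that $S$ is integral. Let $E$ be a composition factor of $V$ that has an anchor. Then $E(S)$ is finite.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.factors}]
Let $e$ be an anchor. By Lemma~\ref{lem.simple} and finite dimensionality, there are finitely many pairs $(u,v)$ such that the linear map $X\mapsto\bigl(E(eu)XE(ve)\bigr)_{(u,v)}$ is injective on the span of $E(S)$.

For $X=E(s)$, each coordinate equals $E(e\,usv\,e)$. Since $E$ is a subquotient of $V$, the map $s\mapsto E(s)$ is linear in the entries of $s$. So each coordinate is either zero or lies in a linear image of the bounded set attached to $e$. Therefore $E(S)$ is bounded.

As $S$ is integral, it lies in a finitely generated additive group, and so does its linear image $E(S)$. A bounded subset of a finitely generated additive group of rational matrices is finite.
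\end{proof}

\subsection{Two lemmas on block triangular monoids}

In this subsection, all generators are block upper triangular with the same block sizes. We write $B_1(s),\ldots,B_t(s)$ for the diagonal blocks of $s\in S$, and $s_{ij}$ for its block in position $(i,j)$. The first lemma confines the infinitude of $S$ to one corner.

\begin{lemma}\label{lem.corner}
Assume that $B_1(S),\ldots,B_t(S)$ are finite and that $S$ is infinite. Then there exist indices $i<j$, an element $g\in S$ and a matrix $T\neq0$ with the following properties:

\textbf{(a)} The blocks $B_i(g)$ and $B_j(g)$ are idempotent, and $B_i(g)T=T=TB_j(g)$.

\textbf{(b)} For all $u,v\in S$ and $k\geq1$, we have
\[
(ug^kv)_{ij}=(ugv)_{ij}+(k-1)\,B_i(u)\,T\,B_j(v).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.corner}]
Let $s^{[i,j]}$ be the principal submatrix formed by the blocks $i,\ldots,j$. The map $s\mapsto s^{[i,j]}$ is multiplicative. Choose $i\le j$ with $j-i$ minimal such that $S^{[i,j]}$ is infinite. Then $i<j$.

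By Theorem~\ref{thm.known}~\textbf{(a)}, there is an $h\in S$ such that $H=h^{[i,j]}$ has infinitely many powers. The monoids $S^{[i,j-1]}$ and $S^{[i+1,j]}$ are finite. So, after replacing $h$ by a positive power, we may assume that $h^{[i,j-1]}$ and $h^{[i+1,j]}$ are idempotent.

Now $N=H^2-H$ vanishes outside its corner block $(i,j)$, and it commutes with $H$. Since $B_i(h)$ is idempotent, we have $H^2N=HN$. Hence
\[
H^{k+1}-H^k=H^{k-1}N=HN\qquad\text{for all }k\geq2 .
\]
It follows that $HN\neq0$ and that $H^{2k}=H^2+(k-1)\cdot2HN$ for all $k\geq1$.

Let $g=h^2$, and let $T$ be the corner block of $2HN$. Property \textbf{(a)} follows from $H\cdot HN=HN=HN\cdot H$. Property \textbf{(b)} follows by multiplying the formula for $H^{2k}$ by $u^{[i,j]}$ on the left and by $v^{[i,j]}$ on the right.
\end{proof}

The element $g$ is unknown to the algorithm, and its rank may be far above the least rank in $S$. We therefore need a small module whose anchors cannot all miss $T$.

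\begin{definition}
A \emph{row cover} of the block $B_i$ is a finite set $\Omega$ of subspaces of the space of rows on which $B_i$ acts, such that
\begin{itemize}
\item the sum of the members of $\Omega$ is the whole space;
\item $UB_i(s)\in\Omega$ for all $U\in\Omega$ and $s\in S$.
\end{itemize}
A \emph{column cover} is defined in the same way, with columns and left multiplication.

Given a row cover $\Omega$ of $B_i$ and an index $j$, let $W(\Omega,j)$ be the $S$-module spanned by the tensors $\delta_U\otimes x$, where the $\delta_U$ ($U\in\Omega$) are formal basis vectors and $x$ is a row on which $B_j$ acts. The action is
\[
(\delta_U\otimes x)\,s=\delta_{UB_i(s)}\otimes xB_j(s).
\]
\end{definition}

For nonnegative matrices, the analogue of this module is the automaton of pairs of states, as used in \cite{WS,JPB}. With arbitrary signs, paths can cancel, and a simple quotient has to replace the strongly connected component.

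\begin{lemma}\label{lem.cover}
Let $i,j,g,T$ have the properties \textbf{(a)} and \textbf{(b)} of Lemma~\ref{lem.corner}, with $T\neq0$. Let $\Omega$ be a row cover of $B_i$. Then some composition factor of $W(\Omega,j)$ has no anchor.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.cover}]
Write $B=B_i$ and $C=B_j$. The members of $\Omega$ span, so some $U_0\in\Omega$ satisfies $U_0T\neq0$. Put $U=U_0B(g)$. Then $UB(g)=U$ and $UT=U_0T\neq0$. Pick a nonzero $x\in UT$. We have $xC(g)=x$, so the vector $\xi=\delta_U\otimes x$ satisfies $\xi g=\xi$.

The module $W(\Omega,j)$ is graded by $\Omega$, and $S$ sends homogeneous vectors to homogeneous vectors. So a homogeneous vector generates a graded submodule. Let $Y$ be the submodule generated by $\xi$. Choose a maximal proper \emph{graded} submodule $Y'$ of $Y$. Then choose a maximal proper submodule $Y''$ of $Y$ containing $Y'$. The quotient $E=Y/Y''$ is a composition factor of $W(\Omega,j)$.

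Assume that $E$ has an anchor $e$. Since $\xi S$ spans $Y$ and $E(e)\neq0$, there is a $v\in S$ such that
\[
\eta=\xi ve=\delta_{U'}\otimes xC(ve)\notin Y'',\qquad\text{where }U'=UB(ve).
\]
Note that $\eta e=\eta$, $U'B(e)=U'$ and $xC(ve)\neq0$.

\begin{quote}
\textit{Claim:} There is a $u\in S$ with $U'B(u)=U$ and $E(eugve)\neq0$.
\end{quote}

[\textit{Proof of the Claim:} The vector $\eta$ is homogeneous and is not in $Y'$. By the maximality of $Y'$, it generates $Y$ modulo $Y'$. Taking components of degree $U$, we get
\[
\xi\in Y'+\operatorname{span}\{\eta u\mid u\in S,\ U'B(u)=U\}.
\]
Apply $gve$, and use $\xi gve=\eta$. This gives
\[
\eta\in Y'+\operatorname{span}\{\eta\,ugve\mid u\in S,\ U'B(u)=U\}.
\]
Since $\eta\notin Y''$, one of the vectors $\eta\,ugve=\eta\,eugve$ lies outside $Y''$. The corresponding $u$ is as required.]

The element $g$ acts idempotently on $W(\Omega,j)$, because $B(g)$ and $C(g)$ are idempotent. Hence $E(eug^kve)=E(eugve)\neq0$ for all $k\geq1$. As $e$ is an anchor, the matrices $eug^kve$ form a bounded set. By property \textbf{(b)}, this forces $B(eu)\,T\,C(ve)=0$. However,
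\[
U'B(eu)\,T\,C(ve)=U\,T\,C(ve)
\]
contains the nonzero vector $xC(ve)$. This contradiction shows that $E$ has no anchor.
\end{proof}

\begin{proposition}\label{prop.blocks}
Suppose that we are given block upper triangular generators for which $B_1(S),\ldots,B_t(S)$ are finite. Suppose that, for each pair $i<j$, we are also given a row cover of $B_i$ or a column cover of $B_j$. Then finiteness of $S$ can be decided in time polynomial in the total size of these data.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.blocks}]
For each pair $i<j$ that comes with a row cover $\Omega$, run the algorithm of Proposition~\ref{prop.test} on $W(\Omega,j)$.

For each pair that comes with a column cover of $B_j$, first transpose all generators and reverse the order of the blocks. This preserves finiteness and block upper triangular form. It places $B_j^T$ before $B_i^T$ and turns the cover into a row cover of $B_j^T$. Then run the same algorithm on the corresponding module of the transposed monoid.

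We declare $S$ finite if and only if no run reports infinitude. If $S$ is finite, this answer is correct. If $S$ is infinite, take $i,j,g,T$ from Lemma~\ref{lem.corner}. Properties \textbf{(a)} and \textbf{(b)} are preserved by transposition. So Lemma~\ref{lem.cover} shows that the run for this pair cannot output that all composition factors have anchors. It therefore reports infinitude.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The algorithm has four steps.

\textit{Step 1: The composition factors.}
Test whether $S$ is integral (Theorem~\ref{thm.known}~\textbf{(d)}); if not, $S$ is infinite. Next, apply Proposition~\ref{prop.test} to $W=V$, and stop if it reports infinitude. Otherwise, Proposition~\ref{prop.factors} shows that $E(S)$ is finite for every composition factor $E$ of $V$.

\textit{Step 2: A block form.}
Let $\mathcal{A}$ be the span of $S$, and let $R$ be its radical. Each quotient of the chain $V\supseteq VR\supseteq VR^2\supseteq\cdots$ is a module over $\mathcal{A}/R$. Split it into isotypic parts, using the identity elements of the simple components of $\mathcal{A}/R$. By Theorem~\ref{thm.known}~\textbf{(e)} and linear algebra, this takes polynomial time.

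In an adapted basis, the generators are block upper triangular, and each diagonal block $B_i$ is a direct sum of copies of one composition factor $E_i$. Thus $B_i(S)\cong E_i(S)$ is finite.

\textit{Step 3: Covers.}
The row spaces of the matrices in $B_i(S)$ form a row cover of $B_i$. It can be listed by a breadth-first search starting from the whole space. Its members have polynomial bit size, by Theorem~\ref{thm.known}~\textbf{(c)} applied to $B_i(S)$. In the same way, the column spaces form a column cover.

If $E_i$ is plain, each of these covers has at most two members. In every case, each has at most $3^{(\dim E_i)^2}$ members, by Theorem~\ref{thm.known}~\textbf{(f)}.

For each pair $i<j$, alternate between the search for the row cover of $B_i$ and the search for the column cover of $B_j$, until one of them is complete. By the definition of $b$, at least one of $E_i$ and $E_j$ is plain or has dimension at most $b$. So one search ends with at most $\max\{2,3^{b^2}\}$ subspaces. The algorithm does not need to know $b$.

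\textit{Step 4: The corners.}
Apply Proposition~\ref{prop.blocks}. Its input has size $2^{O(b^2)}\ell^{O(1)}$, which gives the stated running time.
\end{proof}

\begin{remark}
The running time is in fact polynomial in $\ell$ and in
\[
\max_{i<j}\ \min\{\text{number of row spaces in }B_i(S),\ \text{number of column spaces in }B_j(S)\}.
\]
The case left open is that of a block with superpolynomially many row spaces followed by a block with superpolynomially many column spaces. We have neither a polynomial-time algorithm nor a hardness proof for this case.
\end{remark}

\subsection{Exterior powers: proof of Theorem \ref{thm.exp}}

Exterior powers are the main tool in \cite{DFGM}, and they are used in \cite{BHKST} to bound the lengths of products. Here they supply one module that sees elements of every rank.

\begin{proof}[Proof of Theorem \ref{thm.exp}]
Test whether $S$ is integral, and apply Proposition~\ref{prop.test} to $W=\bigoplus_{r=0}^n\Lambda^rV$. This module has dimension $2^n$, so the running time is as stated. It remains to prove that $S$ is finite if it is integral and all composition factors of $W$ have anchors.

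Let $h\in S$. By Proposition~\ref{prop.factors}, the monoid $S$ acts through a finite monoid on each composition factor of $V=\Lambda^1V$. The characteristic polynomial of $h$ is the product of its characteristic polynomials on these factors. So each of its roots is zero or a root of unity. Hence some positive power $g$ of $h$ satisfies $V=Vg\oplus\ker g$ and is unipotent on $Vg$. Let $f$ be the projection onto $Vg$ along $\ker g$, and let $r=\rk g$.

For every $k\geq1$, the matrix $g^k=fg^kf$ has determinant $1$ on $Vg$. Therefore $\Lambda^r(g^k)=\Lambda^rf$, which is a nonzero idempotent. So there is a composition factor $E$ of $\Lambda^rV$ with $E(g^k)=E(g)\neq0$ for all $k\geq1$. Let $e$ be an anchor for $E$. Since $E(e)\neq0$, we have $\Lambda^re\neq0$, and so $\rk e\geq r$.

By Lemma~\ref{lem.simple}, there are $u,v\in S$ with $E(eugve)\neq0$. Hence the matrices $eug^kve$ form a bounded set and have rank at least $r$. It follows that $Veuf=Vg$, and that $ve$ is injective on $Vg$. Consequently, the linear map $X\mapsto euXve$ is injective on the matrices $X$ with $X=fXf$. So the powers of $g$ are bounded.

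A unipotent map with bounded powers is the identity. Thus $g=f$, and $h$ has finitely many powers. Theorem~\ref{thm.known}~\textbf{(a)} now shows that $S$ is finite.
\end{proof}

\subsection{Digression: The size of finite monoids}

The bound of \cite{BHKST} on the lengths of products implies that a finite monoid with $m\geq2$ generators has at most $m^{2^{O(n^2\log n)}}$ elements. The following example shows that doubly exponential growth in $n$ does occur, already for $b=0$. In particular, Theorem~\ref{thm.main} cannot be obtained by listing the elements of $S$.

\begin{proposition}\label{prop.size}
Let $n,q\geq2$. There are $q+n-2$ upper triangular $n\times n$-matrices with nonnegative integer entries that generate a finite monoid with at least $q^{2^{n-2}}$ elements.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.size}]
Put $k=n-2$, and name the coordinates $x_k,\ldots,x_0,y$. Let $c_0=1$, and let $c_j=q^{2^{j-1}}$ for $j\geq1$. We use the following generators, each of which fixes all coordinates not mentioned.
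\begin{itemize}
\item The \emph{digit} $a\in\{0,\ldots,q-1\}$, of level $0$, adds $ax_0$ to $y$ and then sets $x_0$ to $0$.
\item The \emph{marker} $M_j$, of level $j\in\{1,\ldots,k\}$, sets $x_i$ to $c_ix_j$ for all $i<j$ and then sets $x_j$ to $0$.
\end{itemize}

Consider a nonempty product whose highest level is $j$. The coordinates $x_i$ with $i>j$ are fixed and influence no other coordinate. On $x_j,\ldots,x_0$, the product is triangular with zero diagonal. After $j+1$ repetitions these coordinates vanish, and $y$ no longer changes. So the product has finitely many powers, and the monoid is finite by Theorem~\ref{thm.known}~\textbf{(a)}.

A \emph{$0$-word} is a digit. A \emph{$j$-word} is a word $wM_jw'$, where $w$ and $w'$ are $(j-1)$-words. Suppose that a $j$-word with digits $a_0,\ldots,a_{2^j-1}$ is applied to a vector with $x_i=\lambda c_i$ for all $i\leq j$. We claim that it adds $\lambda\sum_ta_tq^t$ to $y$. This is clear for $j=0$. For $j>0$, the word $w$ leaves $x_j$ unchanged, and $M_j$ then restarts the lower coordinates with $\lambda c_j$ in place of $\lambda$. So the claim follows by induction.

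Hence the $q^{2^k}$ different $k$-words give different matrices.
\end{proof}

\section{Reachable sets of affine counter systems}

\subsection{Background on affine counter systems}

\begin{definition}
An \emph{affine integer counter system} of dimension $d$ consists of a finite set $P$ of states, an initial configuration in $P\times\Z^d$, and finitely many transitions $(p,M,a,p')$ with $p,p'\in P$, $M\in\Z^{d\times d}$ and $a\in\Z^d$. Such a transition leads from the configuration $(p,x)$ to $(p',xM+a)$. The system has the \emph{finite monoid property} if the matrices $M$ of its transitions generate a finite monoid.
\end{definition}

These systems are also called affine $\Z$-VASS. The finite monoid property holds, for instance, for systems whose counters can be reset and transferred, and for systems whose counters can be reset and copied. Reachability of a given configuration is PSPACE-complete for systems with transfers, and also for systems with copies \cite{BHMR}. We show that finiteness of the reachable set is easier, assuming $\mathrm{P}\neq\mathrm{PSPACE}$.

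\subsection{From affine systems to matrix monoids}

\begin{theorem}\label{thm.vass}
Given an affine integer counter system with the finite monoid property, one can decide in deterministic polynomial time whether it has finitely many reachable configurations.
\end{theorem}

\begin{proof}
Delete the states that cannot be reached from the initial state in the transition graph. Transitions have no guards, so each remaining state occurs in a reachable configuration.

Let the transition $(p,M,a,p')$ act on $\Q^P\oplus(\Q^P\otimes\Q^d)$ by
\[
\delta_p\mapsto\delta_{p'}+\delta_{p'}\otimes a,\qquad
\delta_p\otimes x\mapsto\delta_{p'}\otimes xM,
\]
and by zero on the summands of all other states. Let $S$ be the monoid generated by these maps. Its nonzero nonempty products have the same form, where now $x\mapsto xM+a$ is the effect of a path from $p$ to $p'$.

If $S$ is finite, then so is the reachable set. Suppose that $S$ is infinite. Only finitely many triples $(p,M,p')$ occur among its elements, so one of them occurs with infinitely many vectors $a$. Starting from a reachable configuration $(p,x)$, we then reach infinitely many configurations $(p',xM+a)$. Thus the reachable set is finite if and only if $S$ is.

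The monoid $S$ is block upper triangular with two diagonal blocks. The first block acts by partial maps on $P$, so it generates a finite monoid. The second generates a finite monoid by the finite monoid property. The zero subspace and the lines $\Q\delta_p$ form a row cover of the first block, with $|P|+1$ members. Proposition~\ref{prop.blocks} completes the proof.
\end{proof}

The same cover handles any number of layers of this kind.

\begin{corollary}
Consider block upper triangular rational matrices in which every row of every diagonal block has at most one nonzero entry, and this entry is $\pm1$. The blocks above the diagonal are arbitrary. Then finiteness of the generated monoid is decidable in polynomial time.
\end{corollary}

\begin{proof}
The diagonal blocks generate finite monoids. The zero subspace and the coordinate lines form a row cover of each of them. Apply Proposition~\ref{prop.blocks}.
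\end{proof}

\end{document}
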